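\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[Blowup at the Leray scale]{On blowup at the Leray scale for the Euler equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of the 3D Euler equation which, as $t\to T$, stay close in the relative sup norm to axisymmetric fields with analytic-type bounds at a single length scale. No self-similarity, periodicity or convergence to a profile is assumed. We prove that such solutions grow strictly slower than the Leray rate: $\|u(t)\|_\infty\lesssim (T-t)^{-1/2+\e}$. In particular, an axisymmetric solution bounded by $C/\sqrt{T-t}$ on a complex strip of width $c\sqrt{T-t}$ does not blow up. This is an inviscid counterpart of the Type I theorem for axisymmetric Navier--Stokes flows. The same holds for mirror symmetric flows whose vorticity peaks on the symmetry plane. The proof replaces the parabolic maximum principle by a count of the level curves of the swirl.
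\end{abstract}

\maketitle

\section{Description of the result}

Consider a solution $u\in C([0,T),H^s(\R^3))$, $s>\frac52$, of the incompressible Euler system
\begin{equation}\label{EE}
u_t+u\cdot\nabla u+\nabla p=0,\qquad \diver u=0 .
\end{equation}
The simplest way for the velocity to become unbounded at time $T$ is to approach a self-similar form
\begin{equation}\label{SS}
u(x,t)\approx \frac{1}{(T-t)^{\frac{\alpha}{1+\alpha}}}\,
v\left(\frac{x-x_0}{(T-t)^{\frac1{1+\alpha}}}\right),\qquad \alpha>0 .
\end{equation}
Continuing the work of Chae and Shvydkoy \cite{CS}, Bronzi and Shvydkoy \cite{BS} showed that if \eqref{SS} is exact in a ball, $\alpha<\frac32$, and $v\ne0$ grows mildly, then $\int_{|y|<L}|v|^2dy\sim L^{3-2\alpha}$. This describes what such a singularity does to the energy. It leaves open which exponents can occur, and what remains true without the ansatz.

Two exponents are distinguished. At $\alpha=\frac32$ the scaling preserves energy. Here Chae and Wolf \cite{CW} removed the ansatz: they excluded concentration of energy at a point whenever $\|\nabla u(t)\|_\infty\lesssim (T-t)^{-1}$. At $\alpha=1$ the scaling preserves circulation. This is the Leray scale of the Navier--Stokes equation, with length $\sqrt{T-t}$ and velocity $1/\sqrt{T-t}$. It is the scale of several numerical candidates for blowup: the high-symmetry collapse of Pelz \cite{Pelz}, the interior scenario of Hou \cite{Hou}, and the approximate axisymmetric profile of Ganeshram, Duruisseaux and Anandkumar \cite{GDA}.

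The closest earlier results are due to Constantin, Ignatova and Vicol. In \cite{CIV1} they exclude $\alpha>1$ for axisymmetric profiles and for outgoing profiles. In \cite{CIV2} they drop the ansatz and prove regularity of axisymmetric Navier--Stokes flows under $C^2$ bounds at a length $\ell(t)\gg\sqrt{T-t}$. These arguments use that circulation is subcritical at such scales, and they stop at $\alpha=1$. For viscous axisymmetric flows the Leray rate itself is excluded by the Type I theorem \cite{CSTY,KNSS,SS}, whose proofs rely on diffusion. Blowup for \eqref{EE} from smooth data has recently been announced (see \cite{ABC} and the references there), so the question of admissible rates is a concrete one.

In this paper we reach the Leray rate for the Euler equation, and pass it by a small power, without a self-similar ansatz. We treat two geometries. Given $A\ge2$, we say that a vector field $\tilde u$ on $\R^3$ is
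\begin{itemize}
\item[(a)] \emph{of type} (a) if it is axisymmetric about the $x_3$-axis, with or without swirl;
\item[(b)] \emph{of type} (b) if it commutes with the reflection across the plane $P=\{x_3=0\}$, and
$\|\curl\tilde u\|_{L^\infty(\R^3)}\le A\|\curl \tilde u\|_{L^\infty(P)}$.
\end{itemize}
Type (b) describes vortex tubes that are most intense where they cross a symmetry plane, as in \cite{Kerr,Pelz}. Below, $|\nabla^k u|$ is the operator norm of the $k$-th derivative, and constants implicit in $\lesssim$ may depend on the solution.

\begin{theorem}\label{t:main}
For every $A\ge2$ there are an integer $K\ge2$ and $\e\in(0,\frac12)$ with the following property. Let $u\in C([0,T),H^s(\R^3))$, $s>\frac52$, solve \eqref{EE}. Suppose there are $t_0<T$, a non-increasing function $\ell:[t_0,T)\to(0,\infty)$, and fields $\tilde u(t)\in C^K(\R^3)$, all of type {\rm(a)} or all of type {\rm(b)}, such that for $t_0\le t<T$
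\begin{align}
\|\nabla^k\tilde u(t)\|_\infty&\le A^{k+1}k!\;\frac{\ell(t)^{1-k}}{T-t},\qquad 0\le k\le K,\label{H1}\\
\|u(t)-\tilde u(t)\|_\infty&\le\e\,\|u(t)\|_\infty .\label{H2}
\end{align}
Then
\begin{equation}\label{concl}
\|u(t)\|_\infty\lesssim (T-t)^{-\frac12+\e},\qquad t_0\le t<T.
\end{equation}
\end{theorem}

The fields $\tilde u(t)$ need not solve any equation or have any regularity in time. The solution $u$ itself need not be symmetric, and no rate is imposed on its derivatives. Taking $\tilde u=u$ gives a regularity criterion.

\begin{corollary}\label{c:reg}
Let $A,K,\e$ and $u$ be as in Theorem~\ref{t:main}. Suppose that the fields $u(t)$, for $t$ near $T$, are all of type {\rm(a)} or all of type {\rm(b)}, and that for some $0\le\gamma<\frac12+\e$
\[
\|\nabla^k u(t)\|_\infty\le A^{k+1}k!\,(T-t)^{\gamma-1-k\gamma},\qquad 0\le k\le K .
\]
Then $u$ extends as an $H^s$ solution beyond $T$.
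\end{corollary}

We comment on these statements before proving them.

\begin{remark}[The Type I theorem]
Suppose that an axisymmetric solution extends holomorphically to the strip $|\mathrm{Im}\,x|<c\sqrt{T-t}$ and is bounded there by $C/\sqrt{T-t}$. By the Cauchy estimates, Corollary~\ref{c:reg} applies with $\gamma=\frac12$, whatever the values of $c$ and $C$. For the Navier--Stokes equation, such a strip bound follows from the Type I bound $\|u(t)\|_\infty\lesssim (T-t)^{-1/2}$ by parabolic smoothing. So once this analyticity is granted, the conclusion of the Type I theorem holds without viscosity.
\end{remark}

\begin{remark}[Exclusion of exponents]
For $\ell(t)=(T-t)^{1/(1+\alpha)}$, conditions \eqref{H1}--\eqref{H2} say that \eqref{SS} holds, up to a small relative error, with a time-dependent profile $v(\cdot,t)$ ranging over a bounded set. Unless $\|v(\cdot,t)\|_\infty\to0$, the theorem gives
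\[
\alpha\le\frac{1-2\e}{1+2\e}<1 .
\]
The profile may be steady, periodic in $\log(T-t)$ as in \cite{CT}, or chaotic. The center may drift arbitrarily along the axis or the symmetry plane. Logarithmic corrections to the scale are covered as well.
\end{remark}

\begin{remark}[Energy measure]
Leslie and Shvydkoy \cite{LS} proved that a bound $\|u(t)\|_\infty\lesssim (T-t)^{-\alpha/(1+\alpha)}$, $0<\alpha\le\frac32$, implies $\int_{B_\rho(x)}|u(t)|^2dx\lesssim\rho^{3-2\alpha}$ uniformly in $x$ and $t$. Let $\cE_T$ be the weak$^*$ limit of $|u(t)|^2dx$ as $t\to T$. Under the hypotheses of Theorem~\ref{t:main} we obtain
\[
\cE_T(B_\rho(x))\lesssim\rho^{D},\qquad D=\frac{1+10\e}{1+2\e}>1 .
\]
Thus the local dimension studied in \cite{BS} stays strictly above the Navier--Stokes value $1$. Also, \eqref{concl} places $u$ in the Prodi--Serrin class $L^2_tL^\infty_x$.
\end{remark}

\begin{remark}[Scope]
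The result is conditional on \eqref{H1}--\eqref{H2}, and $K$ and $\e$ come from a compactness argument. We do not know whether $K$ can be taken independent of $A$. In particular, we do not refute a stability argument carried out in a fixed Sobolev norm, such as the one proposed in \cite{GDA}. We show that an axisymmetric solution blowing up at the Leray rate must violate \eqref{H1}, with $\tilde u=u$ and $\ell=\sqrt{T-t}$, for every $A$ and some $k\le K(A)$. Flows far from both symmetry types are not covered.

The far field matters too. The axisymmetric flow
\[
u_r=-\frac{r}{2(T-t)},\qquad u_3=\frac{x_3}{T-t},\qquad u_\theta=\frac{r}{T-t}\,e^{-r^2/(T-t)}
\]
solves \eqref{EE} with infinite energy and blows up at the Leray scale. It satisfies \eqref{H1} for all $k\ge1$, but not for $k=0$.
\end{remark}

Passing to an ancient solution by rescaling is the scheme of \cite{KNSS,SS,CIV2}. The elimination of swirl and of $\omega_\theta/r$ along backward trajectories at subcritical scales is taken from \cite{CIV1,CIV2}. The new ingredient is Lemma~\ref{l:liouville}, which treats the critical scale, where the swirl $\Gamma=ru_\theta$ is scale invariant and does not decay backward in time. Its idea is as follows. The level curves of $\Gamma$ move with the fluid, and a parabolic core shrinks faster than particles travel. So the core can lose level curves but cannot gain any. Among all ancient solutions we choose one whose core holds the most level curves, counted by a variant of Kronrod's linear variation \cite{Kronrod}. This core must hold almost all of them. That is impossible for an analytic function, because analytic curves have no endpoints.

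\section{Ancient solutions at the Leray scale}

We start with the planar statement. It uses the following classical fact (see \cite{Sullivan}): the zero set of a real-analytic function $\not\equiv0$ on $\R^2$ is a locally finite graph in which every vertex has even degree, possibly zero. We write $(r,z)$ for the coordinates on $\R^2$ and set $\Pi=\{r>0\}$.

\begin{lemma}\label{l:plane}
Let $g\not\equiv0$ be real-analytic on $\R^2$ with $g=0$ on $\{r=0\}$, and let $Q\subset\R^2$ be compact. It is not possible that, for almost every $c$, each component of $\{g=c\}\cap\Pi$ is unbounded and meets $Q$.
\end{lemma}

\begin{proof}
Assume the contrary. Let $\cR$ be the set of nonzero regular values $c$ with the stated property. By Sard's theorem $\cR$ has full measure. Let $\cL$ be the family of all components of the sets $\{g=c\}\cap\Pi$, $c\in\cR$. These are pairwise disjoint, properly embedded lines in $\R^2$. Since $g$ is not constant on any disc,
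\begin{equation}\label{dense}
\text{every nonempty open subset of $\Pi$ meets a curve of $\cL$.}
\end{equation}

\emph{Step 1.} By the Jordan theorem on the sphere, each $L\in\cL$ splits $\R^2$ into two connected open sets with common boundary $L$. One of them contains $\{r\le0\}$. Call the other one $D_L$, so that $\overline{D_L}\subset\Pi$. If $L'\in\cL$ meets $D_L$, then $L'\subset D_L$. The set $\R^2\setminus D_L$ is then connected, contains $\{r\le0\}$ and misses $L'$. Hence
\begin{equation}\label{nest}
\overline{D_{L'}}\subset D_L .
\end{equation}
Let $\mu$ be the standard Gaussian measure on $\R^2$. In \eqref{nest} the open set $D_L\setminus\overline{D_{L'}}$ is nonempty, so $\mu(D_{L'})<\mu(D_L)$.

Pick any $L_1\in\cL$ and write $D_k=D_{L_k}$. Using \eqref{dense}, choose inductively $L_{k+1}\subset D_k$ so that
\[
\mu(D_{k+1})\le\inf\{\mu(D_L):\ L\in\cL,\ L\subset D_k\}+\tfrac1k .
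\]
Put
\[
E=\bigcap_kD_k=\bigcap_k\overline{D_k}.
\]
This is a closed set. It is nonempty, because the compact sets $\overline{D_k}\cap Q$ are nested and nonempty. Its complement is connected, being the increasing union of the connected sets $\R^2\setminus\overline{D_k}$.

No curve of $\cL$ meets $E$. Indeed, such a curve $L$ would lie in every $D_k$. Taking $L'\in\cL$ inside $D_L$ we would get
\[
\mu(D_{L'})<\mu(D_L)\le\mu(D_{k+1})\le\mu(D_{L'})+\tfrac1k
\]
for all $k$, which is absurd. By \eqref{dense}, $E$ has empty interior.

\emph{Step 2.} Let $c_k$ be the value of $g$ on $L_k$, and let $y\in E$. Any disc centered at $y$ contains a point outside $E$, hence outside $D_k$ for all large $k$. So the disc meets $L_k$ for all large $k$, and therefore $c_k\to g(y)$. Thus $g$ equals a constant $c_\infty$ on $E$.

Since $E$ meets no curve of $\cL$, we have $c_\infty\notin\cR$, and in particular $c_\infty\ne c_k$ for all $k$. A component of the graph $Z=\{g=c_\infty\}$ that meets $E$ therefore misses every $L_k$, and so lies in $E$. Hence $E$ is a union of components of $Z$.

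The set $E$ has no isolated point. Otherwise a small circle around that point would miss $E$, and so, by compactness, would miss some $\overline{D_k}$. This is impossible, because $D_k$ is connected, unbounded, and contains the center of the circle.

Thus $E$ is a nonempty locally finite graph whose vertices all have degree at least two. Prolonging an edge in both directions, we find in $E$ either a simple closed curve or a properly embedded line. This curve separates the plane. As $E$ has empty interior, both sides contain points of $\R^2\setminus E$. This contradicts the connectedness of $\R^2\setminus E$.
\end{proof}

Fix a smooth, compactly supported $\phi\ge0$ on $\R^3$ with integral one, and let $\phi_R=R^{-3}\phi(\cdot/R)$. Let $\mathbb P$ be the Leray projector. The kernel of the operator $\phi_R*\mathbb P\diver$ is smooth and decays like $|x|^{-4}$. By scaling, its $L^1$ norm is at most $C_0/R$. So every $H^s$ solution of \eqref{EE} satisfies
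\begin{equation}\label{mild0}
\|\phi_R*(u(t)-u(t'))\|_\infty\le\frac{C_0}{R}\int_{t'}^t\|u(\sigma)\|_\infty^2\,d\sigma,\qquad t'\le t,\quad R>0 .
\end{equation}

By an \emph{ancient solution} we mean a divergence-free field $w$ on $\R^3\times(-\infty,-1]$, continuous together with all its spatial derivatives, which solves \eqref{EE} when tested against compactly supported divergence-free fields, and which satisfies, for all $t,t'\le-1$ and $R>0$,
\begin{equation}\label{anc}
\|w(t)\|_\infty\le|t|^{-1/2},\qquad
\|\phi_R*(w(t)-w(t'))\|_\infty\le\frac{C_0}{R}\Big|\log\frac{t}{t'}\Big| .
\end{equation}
Its vorticity $\omega=\curl w$ solves $\omega_t+w\cdot\nabla\omega=\omega\cdot\nabla w$ classically. Its particle trajectories obey
\[
|X(t')|\le|X(t)|+2\big(|t'|^{1/2}-|t|^{1/2}\big),\qquad t'\le t .
\]
Hence the balls $B_t=\{|x|\le3|t|^{1/2}\}$ have the following \emph{absorbing property}. The flow from time $t$ back to time $t'\le t$ maps $B_t$ into $B_{t'}$. It maps any given compact set into $B_{t'}$ once $|t'|$ is large enough.

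We record the conservation law that goes with each symmetry. If $w$ is axisymmetric, we identify $\Pi$ with the half-plane $\{x_2=0,\ x_1>0\}$ and set $\Gamma=rw_\theta$. Testing \eqref{EE} against the divergence-free fields $\psi(r,z,t)\,re_\theta$ gives
\begin{equation}\label{swirl}
\Gamma_t+w_r\partial_r\Gamma+w_z\partial_z\Gamma=0 .
\end{equation}
The flow of $(w_r,w_z)$ consists of diffeomorphisms of $\overline\Pi$ that preserve the axis and the measure $r\,dr\,dz$. It has the absorbing property with respect to the half-discs $Q_t=B_t\cap\overline\Pi$.

If $w$ is mirror symmetric, then on $P$ we have $w_3=\omega_1=\omega_2=0$, and the vorticity equation reads
\begin{equation}\label{flux}
\partial_t\omega_3+\partial_1(w_1\omega_3)+\partial_2(w_2\omega_3)=0\qquad\text{on }P .
\end{equation}
So $\int_G|\omega_3|\,dx_1dx_2$ is constant in time for every region $G\subset P$ moving with the fluid.

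\begin{lemma}\label{l:liouville}
Let $w$ be an ancient solution such that, for some $M>0$,
\begin{equation}\label{analytic}
\|\nabla^kw(t)\|_\infty\le M^kk!\,|t|^{-\frac{k+1}2},\qquad k\ge1,\quad t\le-1 .
\end{equation}
If $w$ is axisymmetric, then $\Gamma\equiv0$. If $w$ is mirror symmetric across $P$, then $\omega\equiv0$ on $P$.
\end{lemma}

\begin{proof}
Let $\cK$ be the set of all ancient solutions that satisfy \eqref{analytic} with the given $M$ and have the symmetry in question. We show that the conclusion holds for every member of $\cK$.

The gradient bound, together with \eqref{anc} for $R=|t-t'|^{1/2}$, shows that $\cK$ is equicontinuous. By the Arzel\`a--Ascoli theorem and interpolation, $\cK$ is compact under locally uniform convergence of all spatial derivatives. It is invariant under the rescalings
\[
w^\lambda(x,t)=\lambda w(\lambda x,\lambda^2t),\qquad\lambda\ge1 .
\]
Its members are real-analytic in $x$. In the axisymmetric case $\Gamma(r,z,t)=rw_2(r,0,z,t)$ is therefore real-analytic in $(r,z)\in\R^2$, and it vanishes for $r=0$. Steps 1--4 treat this case, and Step 5 treats mirror symmetry.

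\emph{Step 1. There are no closed level curves.} Suppose that $\Gamma(\cdot,-1)\not\equiv0$ equals $c$ on a simple closed curve in $\Pi$, bounding a region $G\subset\Pi$. By analyticity there is $y\in G$ with $\delta=|\Gamma(y,-1)-c|>0$. Let $G_t$ and $y_t$ be the images of $G$ and $y$ at time $t$. By \eqref{swirl}, $\Gamma=c$ on $\partial G_t$ and $|\Gamma(y_t,t)-c|=\delta$.

For large $|t|$ we have $y_t\in Q_t$. Moreover $|\nabla\Gamma|\le C|t|^{-1/2}$ on $\{|(r,z)|\le4|t|^{1/2}\}$. Hence $G_t$ contains a disc centered at $y_t$ of radius $c_1|t|^{1/2}$, with $c_1>0$ independent of $t$. This disc lies in $\Pi$, so
\[
\int_G r\,dr\,dz=\int_{G_t}r\,dr\,dz\gtrsim|t|^{3/2}.
\]
Letting $t\to-\infty$ gives a contradiction.

\emph{Step 2. Counting level curves.} Let $w\in\cK$. Call $c\ne0$ \emph{regular} for $w$ if it is a regular value of $\Gamma(\cdot,-1)$ on $\Pi$. Almost every $c$ is regular. By \eqref{swirl}, such a $c$ is a regular value of $\Gamma(\cdot,t)$ for all $t$, and the flow maps the components of the level sets bijectively onto each other.

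For regular $c$, the set $\{\Gamma(\cdot,t)=c\}\cap\Pi$ is a closed one-dimensional submanifold of $\R^2$. Let $n_w(c,t)$ be the number of its components that meet $Q_t$. This number is finite. The absorbing property and scaling give
\begin{equation}\label{mono}
n_{w^\lambda}(c,-1)=n_w(c,-\lambda^2)\ge n_w(c,-1),\qquad\lambda\ge1 .
\end{equation}
If some component misses $Q_{-1}$ at time $-1$, then it meets $Q_t$ for large $|t|$. In that case the inequality in \eqref{mono} is strict for large $\lambda$.

\emph{Step 3. Upper semicontinuity.} All functions in this step are taken at time $-1$. Let $w_j\to w$ in $\cK$, and let $c$ be regular for $w$ and for all $w_j$. We claim that
\begin{equation}\label{usc}
n_{w_j}(c,-1)\le n_w(c,-1)\qquad\text{for all large }j .
\end{equation}
We may assume $\Gamma\not\equiv0$, since otherwise both sides vanish for large $j$. Let $L_1,\dots,L_n$ be the components of $\{\Gamma=c\}\cap\Pi$ that meet $Q_{-1}$. By Step 1 they are lines. Each compact set $L_i\cap Q_{-1}$ lies in the interior of a compact arc $I_i\subset L_i$. Let $N_i\subset\Pi$ be a thin closed tubular neighborhood of $I_i$, fibered by short segments along which the derivative of $\Gamma$ does not vanish.

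Since $\Gamma_j\to\Gamma$ in $C^1_{\rm loc}$, for large $j$ the set $\{\Gamma_j=c\}\cap N_i$ is a graph over $I_i$. In particular it is connected. On the compact set $Q_{-1}\setminus\bigcup_i\operatorname{int}N_i$ the function $|\Gamma-c|$ has a positive lower bound, so $\Gamma_j\ne c$ there for large $j$. This proves \eqref{usc}.

The same argument, with $\Gamma+c-c_j$ in place of $\Gamma_j$, shows that $n_w(\cdot,-1)$ is upper semicontinuous on the set of regular values. Hence it is measurable, and we may define
\[
\cV(w)=\int_{\R}\big(1-2^{-n_w(c,-1)}\big)\,dc .
\]
The integrand lies in $[0,1]$. It vanishes for $|c|>3$, because $|\Gamma|\le3$ on $Q_{-1}$. By \eqref{usc} and Fatou's lemma, $\cV$ is upper semicontinuous on $\cK$. So it attains its maximum at some $w_*\in\cK$.

\emph{Step 4. The maximizer.} Suppose that some $w\in\cK$ has nonzero swirl. By \eqref{swirl} and analyticity, $\Gamma(\cdot,-1)$ is then not constant on $Q_{-1}$, so $\cV(w)>0$. Therefore $\cV(w_*)>0$, and the swirl $g=\Gamma_*(\cdot,-1)$ of $w_*$ is not identically zero.

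For $\lambda\in\mathbb N$ we have $w_*^\lambda\in\cK$, so $\cV(w_*^\lambda)\le\cV(w_*)$. Together with \eqref{mono}, this shows that for almost every $c$
\[
n_{w_*}(c,-\lambda^2)=n_{w_*}(c,-1)\qquad\text{for all }\lambda\in\mathbb N .
\]
By the last observation in Step 2, for almost every $c$ each component of $\{g=c\}\cap\Pi$ meets $Q_{-1}$. By Step 1 these components are unbounded. This contradicts Lemma~\ref{l:plane}. Hence $\Gamma\equiv0$ for all $w\in\cK$.

\emph{Step 5. Mirror symmetry.} Here we use the continuous functional
\[
\cF(w)=\int_{P\cap B_{-1}}|\omega_3(x,-1)|\,dx_1dx_2 .
\]
By scaling, $\cF(w^\lambda)$ is the integral of $|\omega_3(\cdot,-\lambda^2)|$ over $P\cap B_{-\lambda^2}$. So \eqref{flux} and the absorbing property yield, for every $w\in\cK$,
\begin{equation}\label{fluxmax}
\int_P|\omega_3(x,-1)|\,dx_1dx_2\le\liminf_{\lambda\to\infty}\cF(w^\lambda)\le\max_{\cK}\cF .
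\end{equation}
Apply this to a maximizer of $\cF$. Its vorticity at time $-1$ must vanish on $P\setminus B_{-1}$, and then on all of $P$ by analyticity. Thus $\max_{\cK}\cF=0$. Now \eqref{fluxmax} and \eqref{flux} give $\omega\equiv0$ on $P$ for every $w\in\cK$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}

Suppose the theorem fails for some $A\ge2$. Then for each $j\ge3$ there is a solution $u_j$ which satisfies the hypotheses with $K=j$ and $\e=1/j$, with data $t_{0,j},T_j,\ell_j,\tilde u_j$, and for which
\[
G_j(t)=(T_j-t)^{\frac12-\frac1j}\|u_j(t)\|_\infty
\]
is unbounded on $[t_{0,j},T_j)$. Passing to a subsequence, we may assume that the symmetry type is the same for all $j$.

\emph{Step 1. Rescaling.} Since $G_j$ is continuous and unbounded, there is a time $t_j$ with
\[
G_j(t_j)=\max_{[t_{0,j},t_j]}G_j>0,\qquad \tau_j:=T_j-t_j\le\frac{T_j-t_{0,j}}{j}.
\]
Put $U_j=\|u_j(t_j)\|_\infty$ and $\Lambda_j=\tau_jU_j$. Let $x_j$ be a point with $|u_j(x_j,t_j)|=U_j$. For centers $\bar x_j\in\R^3$, to be chosen later, define
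\[
w_j(x,t)=U_j^{-1}u_j(\bar x_j+\Lambda_jx,\,T_j+\tau_jt),\qquad -j\le t\le-1 ,
\]
and define $\tilde w_j$ from $\tilde u_j$ in the same way. Each $w_j$ is an $H^s$ solution of \eqref{EE}, and
\begin{equation}\label{wj}
\begin{gathered}
\|w_j(-1)\|_\infty=1,\qquad\|w_j(t)\|_\infty\le|t|^{-\frac12+\frac1j}\le1,\\
\|w_j(t)-\tilde w_j(t)\|_\infty\le\tfrac1j\|w_j(t)\|_\infty .
\end{gathered}
\end{equation}
Set
\[
\rho_j(t)=\min\Big\{\frac{\ell_j(T_j+\tau_jt)}{\Lambda_j},\ |t|^{\frac12+\frac1j}\Big\}.
\]
This function is non-increasing in $t$, and
\begin{equation}\label{twj}
\|\nabla^k\tilde w_j(t)\|_\infty\le A^{k+1}k!\,\frac{\rho_j(t)^{1-k}}{|t|},\qquad0\le k\le j .
\end{equation}
For $k\ge1$ this follows from \eqref{H1}, since decreasing the length only weakens the bound. For $k=0$ we also use $\|\tilde w_j(t)\|_\infty\le2|t|^{-1/2+1/j}$ and $A\ge2$. As $\|\tilde w_j(-1)\|_\infty\ge\frac12$, the case $k=0$ shows that $\rho_j(t)\ge\rho_j(-1)\ge1/(2A)$.

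\emph{Step 2. Passing to the limit.} By Helly's theorem we may assume that $\rho_j$ converges pointwise to a non-increasing function $\rho$ with
\[
\frac1{2A}\le\rho(t)\le|t|^{1/2},\qquad t\le-1 .
\]
From \eqref{wj} and \eqref{twj} with $k=1$,
\[
\|w_j(t)-\phi_R*w_j(t)\|_\infty\le\tfrac2j+CA^2R .
\]
For fixed $R$, the functions $\phi_R*w_j$ are bounded and Lipschitz in $(x,t)$ uniformly in $j$, by \eqref{mild0} and \eqref{wj}. So, for any choice of centers, a diagonal argument with $R\to0$ gives a subsequence along which $w_j$ converges locally uniformly to a continuous field $w$ on $\R^3\times(-\infty,-1]$.

The fields $\tilde w_j$ have the same limit. By \eqref{twj} and interpolation, all their spatial derivatives converge locally uniformly, and
\begin{equation}\label{wlim}
\|\nabla^kw(t)\|_\infty\le A^{k+1}k!\,\frac{\rho(t)^{1-k}}{|t|},\qquad k\ge0 .
\end{equation}
By interpolation again, the spatial derivatives of $w$ are continuous in $(x,t)$. The weak form of \eqref{EE} passes to the limit, and \eqref{mild0} and \eqref{wj} give \eqref{anc}. Thus $w$ is an ancient solution.

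\begin{claim}\label{claim}
Let $w$ be any limit obtained in this way, and let $\omega=\curl w$.
\begin{enumerate}
\item If $\omega\equiv0$, then $w\equiv0$.
\item If $w$ is independent of $x_2$, then $\omega\equiv0$.
\item If $w$ is axisymmetric, then $\omega\equiv0$.
\item If $w$ is mirror symmetric across $P$, then $\omega\equiv0$ on $P$.
\end{enumerate}
\end{claim}

We first finish the proof of the theorem, and verify the claim in Step 4.

\emph{Step 3. Choice of centers.} Consider type (a). After a rotation about the axis, $x_j=(d_j\Lambda_j,0,z_j)$ with $d_j\ge0$. Along a subsequence, either $d_j\to d<\infty$ or $d_j\to\infty$.

In the first case take $\bar x_j=(0,0,z_j)$. Then $w$ is axisymmetric and $|w((d,0,0),-1)|=1$. This contradicts (1) and (3).

In the second case take $\bar x_j=x_j$, so that $|w(0,-1)|=1$. The field $\tilde w_j(t)$ commutes with the rotations about the line $\{x_1=-d_j,\ x_2=0\}$. For fixed $h$, the rotation by the angle $h/d_j$ converges locally uniformly to the translation by $he_2$, and its linear part converges to the identity. Hence $w$ is independent of $x_2$. This contradicts (1) and (2).

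Now consider type (b), and first take $\bar x_j=x_j$. The limit is nonzero, so by (1) its vorticity is nonzero at some time $t_1\le-1$. Therefore $\|\curl\tilde w_j(t_1)\|_\infty\ge\delta$ for some $\delta>0$ and all large $j$ in the subsequence. This norm does not depend on the centers. By the definition of type (b), we can choose new centers $\bar x_j\in P$ for which
\[
|\curl\tilde w_j(0,t_1)|\ge\frac{\delta}{2A}.
\]
A limit with these centers is mirror symmetric and has $\omega(0,t_1)\ne0$. This contradicts (4).

\emph{Step 4. Proof of Claim~\ref{claim}.} For (1), each $w(\cdot,t)$ is bounded and harmonic, so $w=a(t)$. Letting $R\to\infty$ in \eqref{anc} shows that $a$ is constant. Since $|a|\le|t|^{-1/2}$ for all $t\le-1$, we get $a=0$.

For (2), note that \eqref{wlim} gives $\|\omega(t)\|_\infty\lesssim|t|^{-1}$. So any component of $\omega$ that is constant along trajectories vanishes. Here $\omega_1=-\partial_3w_2$ and $\omega_3=\partial_1w_2$, so that $\omega\cdot\nabla w_2=0$. Thus $\omega_2$ is constant along trajectories, and $\omega_2\equiv0$. The planar field $(w_1,w_3)$ is then bounded and harmonic, hence independent of $x$. It follows that $\omega_1$ and $\omega_3$ are also constant along trajectories, and they vanish too.

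For (3) and (4) we first show that $\Gamma\equiv0$ in the axisymmetric case, and that $\omega\equiv0$ on $P$ in the mirror symmetric case. Suppose that $\rho(t)\ge c|t|^{1/2}$ for some $c\in(0,1]$ and all $t\le-1$. Then \eqref{wlim} implies \eqref{analytic} with $M=A^2/c$, and Lemma~\ref{l:liouville} applies.

Otherwise there are times $\sigma_n\to-\infty$ with $\eta_n=\rho(\sigma_n)|\sigma_n|^{-1/2}\to0$. Since $\rho$ is non-increasing, for $\sigma_n\le t\le-1$ we have
\[
\|w(t)\|_\infty\le\min\Big\{|t|^{-1/2},\ \frac{A\eta_n|\sigma_n|^{1/2}}{|t|}\Big\}.
\]
Using the first bound for $|t|\le\eta_n^2|\sigma_n|$ and the second for the remaining times, we find
\[
\int_{\sigma_n}^{-1}\|w(t)\|_\infty\,dt\le2\eta_n\Big(1+A\log\frac1{\eta_n}\Big)|\sigma_n|^{1/2}=o(|\sigma_n|^{1/2}).
\]
So the flow carries any compact set, given at any fixed time, into a ball about the origin of radius $o(|\sigma_n|^{1/2})$ at time $\sigma_n$. On this ball $|\Gamma|\le r|\sigma_n|^{-1/2}=o(1)$. The integral of $|\omega_3|\lesssim|\sigma_n|^{-1}$ over its intersection with $P$ is $o(1)$ as well. The conservation laws \eqref{swirl} and \eqref{flux} now give the desired vanishing. In particular, (4) is proved.

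To complete (3), recall that for an axisymmetric flow without swirl $\omega=\omega_\theta e_\theta$, and $\omega_\theta/r$ is constant along trajectories. Since $\omega_\theta$ vanishes on the axis, \eqref{wlim} gives
\[
\Big|\frac{\omega_\theta}{r}\Big|\le\|\nabla\omega(t)\|_\infty\lesssim\frac1{|t|\rho(t)}\le\frac{2A}{|t|}.
\]
Letting $t\to-\infty$ we obtain $\omega\equiv0$. The claim, and with it the theorem, is proved. \qed

\begin{proof}[Proof of Corollary~\ref{c:reg}]
Apply Theorem~\ref{t:main} with $\tilde u=u$ and $\ell(t)=(T-t)^\gamma$. By \eqref{concl} and interpolation,
\[
\|\nabla u(t)\|_\infty\lesssim\|u(t)\|_\infty^{1/2}\,\|\nabla^2u(t)\|_\infty^{1/2}\lesssim(T-t)^{-1+\frac12(\frac12+\e-\gamma)} .
\]
The right hand side is integrable up to $T$, so the solution continues by the criterion of \cite{BKM}.
\end{proof}

We close by indicating what stands in the way of a version with a fixed number of derivatives. Steps 1--3 in the proof of Lemma~\ref{l:liouville} need only finite smoothness, but Lemma~\ref{l:plane} is false for $C^\infty$ functions. For example, let $g=g(r)$ increase strictly on $[0,1]$ from $g(0)=0$ and be constant for $r\ge1$. Then almost every level curve in $\Pi$ is unbounded and meets the segment $[0,1]\times\{0\}$. To remove the factorial bounds from \eqref{H1}, one would have to exclude such plateaus of the swirl by using the Euler equation beyond the transport law \eqref{swirl}.

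\end{document}
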